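\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Obs}{\mathscr O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Id}{Id}

\title[Spectral inequality for the bi-Laplace operator]
{A short proof of the spectral inequality and the resolvent estimate
for the clamped bi-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact Riemannian manifold with boundary, a sum of eigenfunctions of
the clamped bi-Laplace operator, with eigenvalues at most $\mu$, can be
observed from any nonempty open set at the cost $C\exp(C\mu^{1/4})$. This
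theorem of Le Rousseau and Robbiano was obtained from microlocal Carleman
estimates for a fourth-order operator. We give an elementary proof. It rests
on one integration-by-parts identity for the Laplace operator, which shows
that weighted norms of the iterates $\Delta^j u$ grow quickly with $j$. The
boundary terms are absorbed by the trace inequality. The resolvent estimate
for the damped plate equation follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\overline\Omega$ be a smooth, compact and connected Riemannian manifold
of dimension $d\ge1$, with interior $\Omega$ and boundary
$\partial\Omega\neq\emptyset$, and let $\Delta$ be its Laplace--Beltrami
operator. Fix a nonempty open set $\Obs\subset\Omega$. If $u$ is a sum of
Dirichlet eigenfunctions of $-\Delta$ with eigenvalues at most $\lambda^2$,
it is known from \cite{LR95,LZ,JL} that
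\[
  \|u\|_{L^2(\Omega)}\le Ce^{C\lambda}\|u\|_{L^2(\Obs)} .
\]
This also covers $\Delta^2$ under the hinged conditions $u=\Delta u=0$ on
$\partial\Omega$, since the eigenfunctions are the same. It does not cover
the clamped conditions $u=\partial_\nu u=0$, that is, the operator
\[
  B=\Delta^2,\qquad D(B)=H^4(\Omega)\cap H^2_0(\Omega).
\]
Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\Omega)$ such that
$B\varphi_j=\mu_j\varphi_j$, with $0<\mu_1\le\mu_2\le\cdots$. This article
gives a short proof of the following result of J.~Le Rousseau and
L.~Robbiano \cite[Theorem~1.3]{LRR}.

\begin{theorem}[Spectral inequality]\label{thm:spectral}
There exists $C>0$ such that
\[
  \|u\|_{L^2(\Omega)}\le Ce^{C\mu^{1/4}}\|u\|_{L^2(\Obs)},
  \qquad \mu>0,\quad u\in\Span\{\varphi_j;\ \mu_j\le\mu\}.
\]
\end{theorem}

Their second main result \cite[Theorem~1.4]{LRR} concerns the damped plate
equation $\partial_t^2y+By+\alpha\partial_ty=0$. Let
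$\alpha\in L^\infty(\Omega)$ be nonnegative, with $\alpha\ge\alpha_0>0$ on
$\Obs$. On $\mathscr H=H^2_0(\Omega)\times L^2(\Omega)$ set
\[
  \mathcal B=\begin{pmatrix}0&-1\\ B&\alpha\end{pmatrix},
  \qquad D(\mathcal B)=D(B)\times H^2_0(\Omega).
\]

\begin{theorem}[Resolvent estimate]\label{thm:resolvent}
The operator $i\sigma\Id-\mathcal B$ is invertible for every $\sigma\in\R$,
and there exists $C>0$ such that
\[
  \|(i\sigma\Id-\mathcal B)^{-1}\|_{\mathscr L(\mathscr H)}
  \le Ce^{C|\sigma|^{1/2}},\qquad |\sigma|\ge1 .
\]
\end{theorem}

\subsection{On the existing proofs}
Before \cite{LRR}, results were available in the analytic setting
\cite{AE,EMZ} and, with a larger exponent, in dimension one \cite{Gao}. The
proof in \cite{LRR} adds a variable $s$, derives three Carleman estimates for
$D_s^4+\Delta^2$, and chains the resulting local interpolation inequalities.
The estimate at the lateral boundary loses a full derivative. To derive it,
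the authors build a pseudo-differential calculus with three parameters and
factor the operator in several regions of phase space.

The microlocal approach was extended to other boundary conditions by
Le Rousseau and Zongo \cite{LRZ} for the resolvent estimate, and by Zongo and
Robbiano \cite{ZR} for the spectral inequality. In Euclidean domains, one can
instead expand the conjugated fourth-order operator and integrate by parts.
Global Carleman estimates under clamped conditions were obtained by Kassab
\cite{Kassab} for $\partial_t+\Delta^2$, and by Cui, Fu and Tian \cite{CFT}
for operators $a\partial_s+b\partial_s^2+\Delta^2$. The latter article
deduces a resolvent estimate from a long weighted identity with many
boundary terms.

Each of these treatments of smooth domains in arbitrary dimension rests on a
Carleman estimate up to the boundary for a fourth-order operator. We neither
use nor reprove such an estimate. We also need no additional variable, no
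pseudo-differential operators and no unique continuation theorem.

\subsection{Outline of the proof of the spectral inequality}
Set $\lambda=\mu^{1/4}$. Suppose that $u$ has norm one and is very small on
$\Obs$. We study the numbers
\[
  a_j=\|e^{\Phi}\Delta^ju\|_{L^2(\Omega)},\qquad 0\le j\le\tau,
\]
where the integer $\tau$ is a large multiple of $\lambda$, and the weight
$\Phi\ge0$ has size $\tau$ and vanishes on $\partial\Omega$. There are three
steps.

\smallskip\noindent\textbf{Step (i).}
The iterates $\Delta^ju$ are also very small on a ball $\omega\Subset\Obs$.
This comes from a weighted bound for a resolvent of $B$
(Section~\ref{sec:local}).

\smallskip\noindent\textbf{Step (ii).}
For $L=e^\Phi\Delta e^{-\Phi}$ and $v=e^\Phi w$, the usual Carleman
computation finds a positive term $\tau^3\|v\|^2$ in $\|Lv\|^2-\|L^*v\|^2$.
We need it for $w=\Delta^ju$, which satisfies no boundary condition when $j$
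is odd. However, $w$ satisfies the Bernstein inequality
$\|w\|_{H^2}\le C\lambda^2\|w\|$. Since $\Phi=0$ on $\partial\Omega$, the
trace inequality bounds all boundary terms by $C\tau^3\lambda\|w\|^2$. We
make $\Phi$ strongly convex in a layer of width comparable to $1/\tau$ along
$\partial\Omega$. This produces a further positive term $\eps\tau^4\|w\|^2$,
which absorbs them (Section~\ref{sec:global}).

\smallskip\noindent\textbf{Step (iii).}
One of any two consecutive iterates is clamped, so Green's formula between
them has no boundary term. With Step (ii), this shows that
$(a_j/a_{j-1})^2\ge\delta j\tau^3$ for some $\delta>0$. Hence
$a_\tau^2\ge(\delta\tau^4/e)^\tau$. This contradicts the obvious bound
$a_\tau^2\le(C\lambda^4)^\tau$ once $\tau/\lambda$ is large
(Section~\ref{sec:spectral}).

\subsection{On the origin of the tools}
Several ingredients are borrowed. The weight is built on the function of
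Fursikov and Imanuvilov \cite{FI} and on H\"ormander's exponential
convexification \cite{Hormander}. Weights whose convexity depends on the
large parameter appear, for other purposes, in \cite{KT}. The identity of
Lemma~\ref{lem:identity} is classical; see \cite{FLZ}. The weighted
coercivity in Step (i) is Davies' exponential perturbation argument
\cite{Davies}.

Step (iii) is a discrete form of the principle that a positive Carleman
commutator gives logarithmic convexity \cite{EKPV}. The closest work in this
respect is that of Phung \cite{Phung}, who applies the principle to the heat
flow and obtains spectral inequalities for second-order operators. The
discrete form is modeled on the inequality $\|Tx\|^2\le\|x\|\,\|T^2x\|$ for a
hyponormal operator $T$ \cite{Stampfli}. The passage from
Theorem~\ref{thm:spectral} to Theorem~\ref{thm:resolvent} uses a standard
spectral splitting, as in \cite{RTTT}. To our knowledge, the new points are
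the use of the iterates $\Delta^ju$ in this problem and the treatment of the
boundary in Step (ii).

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(\Omega)$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. A dot denotes the
metric, and $\nabla^2$ the Hessian. We fix once and for all a coordinate ball
$\omega\Subset\Obs$. The notation $a\lesssim b$ means $a\le Cb$, where $C$
depends only on $\Omega$, $\Obs$, $\omega$, and also on $\alpha$ in
Section~\ref{sec:resolvent}. In particular $C$ never depends on the index $j$
of an iterate. Functions are real valued unless otherwise stated.

For a weight $\Phi\in C^\infty(\overline\Omega)$ we set
\[
  L=e^{\Phi}\Delta e^{-\Phi}=S+A,\qquad L^*=e^{-\Phi}\Delta e^{\Phi}=S-A,
\]
where
\[
  Sv=\Delta v+|\nabla\Phi|^2v,\qquad
  Av=-2\nabla\Phi\cdot\nabla v-(\Delta\Phi)v .
\]
These are differential expressions, with no boundary conditions attached. For
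$v,\tilde v\in C^\infty(\overline\Omega)$, Green's formula gives
\begin{equation}\label{eq:green}
  (Lv,\tilde v)=(v,L^*\tilde v)\qquad
  \text{if $v\in H^2_0(\Omega)$ or $\tilde v\in H^2_0(\Omega)$.}
\end{equation}

\subsection{Basic properties of sums of eigenfunctions}
We take the following textbook facts for granted; see \cite{LM}. The operator
$B$ is selfadjoint and positive, and it is an isomorphism from $D(B)$ onto
$L^2(\Omega)$:
\begin{equation}\label{eq:elliptic}
  \|w\|_{H^4(\Omega)}\lesssim\|Bw\|,\qquad w\in D(B).
\end{equation}
Its eigenfunctions lie in $C^\infty(\overline\Omega)$, and we choose them real.
For $U=\Omega$ or $U=\omega$ one has the interpolation inequalities
\begin{equation}\label{eq:interp}
  \|w\|_{H^k(U)}^2\lesssim\|w\|_{U}\|w\|_{H^{2k}(U)},\qquad k=1,2 .
\end{equation}
Finally, one has the trace inequalities
\begin{equation}\label{eq:trace}
  \int_{\partial\Omega}w^2\lesssim\|w\|\,\|w\|_{H^1(\Omega)},\qquad
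  \int_{\partial\Omega}|\nabla w|^2
  \lesssim\|w\|_{H^1(\Omega)}\|w\|_{H^2(\Omega)} .
\end{equation}

For $\lambda\ge1$, let $E_\lambda$ be the real span of the $\varphi_j$ with
$\mu_j\le\lambda^4$.

\begin{lemma}\label{lem:bernstein}
Let $u\in E_\lambda\setminus\{0\}$ and $u_j=\Delta^ju$, $j\ge0$. Then
$u_j\ne0$, one has $u_j\in H^2_0(\Omega)$ for even $j$, and
\[
  \|u_j\|\le\lambda^{2j}\|u\|,\qquad
  \|u_j\|_{H^2(\Omega)}\lesssim\lambda^2\|u_j\|,\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
With $w=B^ku\in E_\lambda$ we have $u_{2k}=w$ and $u_{2k+1}=\Delta w$. Since
$\|\Delta w\|^2=(Bw,w)$, we get $\|u_j\|=\|B^{j/2}u\|$ for all $j$. This proves
everything but the last estimate. For that one, \eqref{eq:elliptic} and
\eqref{eq:interp} give
\[
  \|w\|_{H^2(\Omega)}^2\lesssim\|w\|\,\|Bw\|\le\lambda^4\|w\|^2,
\]
and
\[
  \|\Delta w\|_{H^2(\Omega)}\lesssim\|Bw\|\le\lambda^2\|B^{1/2}w\|
  =\lambda^2\|\Delta w\| .\qedhere
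\]
\end{proof}

\section{Estimate in the observation region}\label{sec:local}

We first transfer smallness from $u$ to its iterates.

\begin{proposition}\label{prop:local}
There exists $K\ge1$ with the following property. If $t\ge\lambda\ge1$, and if
$u\in E_\lambda$ satisfies $\|u\|=1$ and $\|u\|_{\Obs}\le e^{-t}$, then
\[
  \|\Delta^ju\|_\omega^2\lesssim(Kt^4)^j\,e^{-t/2},\qquad j\ge0 .
\]
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(\Obs)$ with $0\le\chi\le1$ and $\chi=1$ on $\omega$.
In this proof the weight is $\Phi=t(\chi-1)$. Thus $e^\Phi=1$ on $\omega$, and
$\|e^\Phi u\|\le\|u\|_\Obs+e^{-t}\le2e^{-t}$.

Let $w\in E_\lambda$ and $v=e^\Phi w\in H^2_0(\Omega)$. Since
$\|\nabla v\|^2=-(Sv,v)+\|v\nabla\Phi\|^2$, we have
\[
  \|Av\|^2\lesssim t^2\big(\|\nabla v\|^2+\|v\|^2\big)
  \lesssim t^2\|Sv\|\,\|v\|+t^4\|v\|^2 .
\]
By the Young inequality, $\|Av\|^2\le\|Sv\|^2+\frac12Kt^4\|v\|^2$ for some
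constant $K\ge12$. Set $z=Kt^4$. By \eqref{eq:green},
\[
  (e^\Phi Bw,v)=(L^2v,v)=(Lv,L^*v)=\|Sv\|^2-\|Av\|^2\ge-\tfrac z2\|v\|^2,
\]
and therefore $\|e^\Phi(B+z)w\|\ge\frac z2\|e^\Phi w\|$.

Consider on $E_\lambda$ the operator
\[
  G=B(B+z)^{-1}=\Id-z(B+z)^{-1}.
\]
By the last inequality, its norm is at most $3$ when $E_\lambda$ carries the
norm $\|e^\Phi\cdot\|$. For the norm $\|\cdot\|$, it is at most
$\lambda^4/z\le1/12$. Both norms dominate $\|\cdot\|_\omega$, so
\[
  \|G^nu\|_\omega^2\le\|e^\Phi G^nu\|\,\|G^nu\|\le2e^{-t}4^{-n},\qquad n\ge0 .
\]

For $k\ge0$ and $|x|<1$ write $x^k(1-x)^{-k}=\sum_{n\ge0}c_{k,n}x^n$. The
coefficients are nonnegative, and $\sum_nc_{k,n}2^{-n}=1$. On $E_\lambda$ we
have $B=zG(\Id-G)^{-1}$, hence $B^k=z^k\sum_nc_{k,n}G^n$ and
\[
  \|B^ku\|_\omega\le z^k\sum_{n\ge0}c_{k,n}\|G^nu\|_\omega
  \le\sqrt2\,z^ke^{-t/2}.
\]
This gives the result for $j=2k$. For $j=2k+1$, we use \eqref{eq:interp} in
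$\omega$ and then \eqref{eq:elliptic}:
\[
  \|\Delta B^ku\|_\omega^2\lesssim\|B^ku\|_\omega\|B^{k+1}u\|
  \lesssim z^ke^{-t/2}\lambda^{4(k+1)}\le z^{2k+1}e^{-t/2}.\qedhere
\]
\end{proof}

\section{Estimate up to the boundary}\label{sec:global}

\subsection{Weight function and statement of the estimate}
The next lemma is \cite[Lemma~1.1]{FI} for Euclidean domains. The argument is
the same on a manifold, and is recalled in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
There exists $\psi\in C^\infty(\overline\Omega)$ such that $\psi\ge0$ in
$\Omega$, $\psi=0$ on $\partial\Omega$, and $|\nabla\psi|\ge1$ on
$\overline\Omega\setminus\omega$.
\end{lemma}

Fix $m\ge0$ such that $\nabla^2\psi(X,X)\ge-m|X|^2$ for all tangent vectors
$X$, and set $\gamma=4m+1$. For $\eps\in(0,1]$ and $\tau\ge1/\eps$, we use from
now on the weight
\begin{equation}\label{eq:weight}
  \Phi=\tau F(\psi),\qquad
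  F(r)=\int_0^r\big(e^{\gamma s}+1-e^{-\eta s}\big)\,ds,\qquad \eta=\eps\tau .
\end{equation}
For $r\ge0$ we have
\begin{equation}\label{eq:F}
  1\le F'(r)\le2e^{\gamma r},\qquad
  F''(r)=\gamma e^{\gamma r}+\eta e^{-\eta r}.
\end{equation}
The term $\eta e^{-\eta r}$ is the additional convexity near the boundary. For
some $M$ independent of $\eps$ and $\tau$,
\begin{equation}\label{eq:Phi}
  0\le\tau\psi\le\Phi\le M\tau\ \text{ in }\Omega,\qquad
  \Phi=0\ \text{ on }\partial\Omega .
\end{equation}

\begin{proposition}\label{prop:global}
There exist $\eps,\theta\in(0,1]$, $\tau_0\ge1/\eps$ and $C_0\ge1$ with the
following property. If $\tau\ge\tau_0$ and if $w\in C^\infty(\overline\Omega)$
satisfies
\begin{equation}\label{eq:lowfreq}
  \|w\|_{H^2(\Omega)}\le(\theta\tau)^2\|w\|,
\end{equation}
then $v=e^\Phi w$ satisfies
\[
  \|L^*v\|^2+4\tau^3\|v\|^2
  \le\|Lv\|^2+C_0\tau\|v\|\,\|Lv\|+C_0\tau^4\|v\|_\omega^2 .
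\]
\end{proposition}

No boundary condition is imposed on $w$. The terms $\|L^*v\|^2$ and
$\|Lv\|^2$ have the same coefficient, and this is what allows us to iterate
the estimate.

\subsection{A pointwise identity}

\begin{lemma}\label{lem:identity}
Let $\Phi$, $h$, $v$ be smooth, and set $p=\Delta\Phi+2h$ and
$q=|\nabla\Phi|^2-2h$. Then
\begin{equation}\label{eq:identity}
  Sv\,Av-2hv\,Lv
  =2\nabla^2\Phi(\nabla v,\nabla v)+2h|\nabla v|^2+Vv^2+\Div Y,
\end{equation}
where
\begin{align*}
  V&=2\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-2h|\nabla\Phi|^2
     -2\nabla h\cdot\nabla\Phi-\tfrac12\Delta p,\\
  Y&=\big(|\nabla v|^2-qv^2\big)\nabla\Phi
     -\big(2\nabla\Phi\cdot\nabla v+pv\big)\nabla v+\tfrac12v^2\nabla p .
\end{align*}
\end{lemma}

\begin{proof}
The left-hand side equals
\[
  -2(\nabla\Phi\cdot\nabla v)\Delta v-pv\Delta v+qv\,Av-2h|\nabla\Phi|^2v^2 .
\]
Note that $v\,Av=-\Div(v^2\nabla\Phi)$. By the Leibniz rule,
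\begin{align*}
  -2(\nabla\Phi\cdot\nabla v)\Delta v
   &=2\nabla^2\Phi(\nabla v,\nabla v)-(\Delta\Phi)|\nabla v|^2\\
   &\qquad+\Div\big(|\nabla v|^2\nabla\Phi
      -2(\nabla\Phi\cdot\nabla v)\nabla v\big),\\
  -pv\Delta v
   &=p|\nabla v|^2-\tfrac12(\Delta p)v^2
     +\Div\big(\tfrac12v^2\nabla p-pv\nabla v\big),\\
  qv\,Av&=(\nabla q\cdot\nabla\Phi)v^2-\Div\big(qv^2\nabla\Phi\big).
\end{align*}
We add these and use
$\nabla q\cdot\nabla\Phi
=2\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-2\nabla h\cdot\nabla\Phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:global}}
We apply Lemma~\ref{lem:identity} with $h=2m\tau e^{\gamma\psi}$. Since
$1\le\eta\le\tau$, differentiating \eqref{eq:weight} gives
\begin{equation}\label{eq:derivatives}
\begin{gathered}
  |\nabla^k\Phi|\lesssim\tau\big(1+\eta^{k-1}e^{-\eta\psi}\big)\lesssim\tau^k,
  \qquad1\le k\le4,\\
  |h|+|\nabla h|+|\Delta h|\lesssim\tau .
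\end{gathered}
\end{equation}
Here and below the constants do not depend on $\eps$, $\theta$ or $\tau$.

\smallskip\noindent\textbf{Interior terms.}
By \eqref{eq:F} and the choice of $m$, for every tangent vector $X$,
\begin{equation}\label{eq:hessian}
\begin{aligned}
  \nabla^2\Phi(X,X)
  &=\tau F''(\psi)(\nabla\psi\cdot X)^2+\tau F'(\psi)\nabla^2\psi(X,X)\\
  &\ge\tau F''(\psi)(\nabla\psi\cdot X)^2-h|X|^2 .
\end{aligned}
\end{equation}
Taking $X=\nabla v$, we see that the first two terms on the right of
\eqref{eq:identity} have a nonnegative sum.

Set $\rho=1+\eta e^{-\eta\psi}$. Outside $\omega$ we have $|\nabla\psi|\ge1$ and
$|\nabla\Phi|\ge\tau$. We take $X=\nabla\Phi$ in \eqref{eq:hessian}. As
$\nabla\Phi$ is parallel to $\nabla\psi$ and $\gamma-4m=1$, we find outside
$\omega$
\[
  \nabla^2\Phi(\nabla\Phi,\nabla\Phi)-h|\nabla\Phi|^2
  \ge|\nabla\Phi|^2\big(\tau F''(\psi)-2h\big)\ge\tau^3\rho .
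\]
By \eqref{eq:derivatives}, the other two terms of $V$ satisfy
\[
  |\nabla h\cdot\nabla\Phi|+|\Delta p|
  \lesssim\tau^2+\tau\eta^3e^{-\eta\psi}\le(\tau^{-1}+\eps^2)\,\tau^3\rho .
\]
We now fix $\eps$ small and $\tau_0\ge1/\eps$ large, so that $V\ge\tau^3\rho$
outside $\omega$ for $\tau\ge\tau_0$. In $\omega$ we only use
$|V|+\tau^3\rho\lesssim\tau^4$, which follows from \eqref{eq:derivatives}.

By \eqref{eq:Phi} we have $2\Phi\ge\eta\psi$, so $e^{-\eta\psi}v^2\ge w^2$ in
the whole of $\Omega$. Thus $\tau^3\rho v^2\ge\tau^3v^2+\eps\tau^4w^2$, and
\begin{equation}\label{eq:interior}
  \int_\Omega Vv^2\ge\tau^3\|v\|^2+\eps\tau^4\|w\|^2-C\tau^4\|v\|_\omega^2 .
\end{equation}

\smallskip\noindent\textbf{Boundary terms.}
On $\partial\Omega$ we have $\Phi=0$, hence $v=w$ and
$|\nabla v|\lesssim|\nabla w|+\tau|w|$. With \eqref{eq:derivatives}, this gives
$|Y|\lesssim\tau|\nabla w|^2+\tau^3w^2$ there. From \eqref{eq:lowfreq} and
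\eqref{eq:interp} we get $\|w\|_{H^1(\Omega)}\lesssim\theta\tau\|w\|$. The
trace inequalities \eqref{eq:trace} then yield
\begin{equation}\label{eq:boundary}
  \Big|\int_\Omega\Div Y\Big|\le\int_{\partial\Omega}|Y|
  \lesssim\big(\tau(\theta\tau)^3+\tau^3\,\theta\tau\big)\|w\|^2
  \lesssim\theta\tau^4\|w\|^2 .
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
We integrate \eqref{eq:identity} over $\Omega$. By \eqref{eq:interior} and
\eqref{eq:boundary},
\[
  (Sv,Av)-2(hv,Lv)
  \ge\tau^3\|v\|^2+(\eps-C\theta)\tau^4\|w\|^2-C\tau^4\|v\|_\omega^2 .
\]
Fix $\theta\in(0,1]$ with $C\theta\le\eps$. The result follows, since
$4(Sv,Av)=\|Lv\|^2-\|L^*v\|^2$ and $|h|\lesssim\tau$. \qed

\section{Spectral inequality and application}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $K$, $M$ and $C_0$ be the constants of Proposition~\ref{prop:local},
of \eqref{eq:Phi} and of Proposition~\ref{prop:global}. Set
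$\delta=C_0^{-2}\le1$, and fix $N\ge1$ so large that
\begin{equation}\label{eq:N}
  e^{2M}\,\frac{KN^4}{\delta}\,e^{-N/2}\le e^{-2}.
\end{equation}
We claim that there is a constant $\tau_1\ge\tau_0$ such that, for all
$\lambda\ge1$ and all integers $\tau\ge\tau_1\lambda$,
\begin{equation}\label{eq:claim}
  \|u\|\le e^{N\tau}\|u\|_\Obs,\qquad u\in E_\lambda .
\end{equation}
The theorem follows: take $\lambda=\max(1,\mu^{1/4})$ and
$\tau=\lceil\tau_1\lambda\rceil$, and apply \eqref{eq:claim} to the real and
imaginary parts of a complex sum of eigenfunctions.

Suppose that $u\in E_\lambda$ satisfies $\|u\|=1$ and $\|u\|_\Obs\le e^{-N\tau}$.
We shall reach a contradiction if $\tau_1$ is large. With the weight
\eqref{eq:weight}, set
\[
  v_j=e^\Phi\Delta^ju,\qquad a_j=\|v_j\|,\qquad r_0=0,\qquad
  r_j=\frac{a_j}{a_{j-1}}\quad(j\ge1).
\]
Then $Lv_j=v_{j+1}$ and $a_0\ge1$. All the $a_j$ are positive, by
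Lemma~\ref{lem:bernstein}.

\smallskip\noindent\textbf{The observation terms.}
We apply Proposition~\ref{prop:local} with $t=N\tau$. For $0\le j\le\tau$, using
\eqref{eq:Phi}, \eqref{eq:N} and $\tau^j\le j!\,e^\tau$, we find
\[
  \|v_j\|_\omega^2\lesssim e^{2M\tau}(KN^4\tau^4)^je^{-N\tau/2}
  \le e^{-2\tau}(\delta\tau^4)^j\le e^{-\tau}j!\,(\delta\tau^3)^j .
\]
Hence, if $\tau_1$ is large,
\begin{equation}\label{eq:obs}
  C_0\tau\|v_j\|_\omega^2\le j!\,(\delta\tau^3)^j,\qquad0\le j\le\tau .
\end{equation}

\smallskip\noindent\textbf{A recurrence for the ratios.}
For $j\ge1$, one of $v_{j-1}$ and $v_j$ lies in $H^2_0(\Omega)$. By
\eqref{eq:green},
\[
  a_j^2=(Lv_{j-1},v_j)=(v_{j-1},L^*v_j)\le a_{j-1}\|L^*v_j\| .
\]
Thus $\|L^*v_j\|\ge r_ja_j$, and this also holds for $j=0$. By
Lemma~\ref{lem:bernstein}, if $\tau_1$ is large, every $w=\Delta^ju$ satisfies
\eqref{eq:lowfreq}. We apply Proposition~\ref{prop:global} and divide by
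$a_j^2$:
\begin{equation}\label{eq:recurrence}
  r_j^2+4\tau^3\le r_{j+1}^2+C_0\tau r_{j+1}
  +\tau^3\,\frac{C_0\tau\|v_j\|_\omega^2}{a_j^2},\qquad j\ge0 .
\end{equation}

\smallskip\noindent\textbf{Growth of the iterates.}
We prove by induction that
\begin{equation}\label{eq:growth}
  r_j^2\ge j\delta\tau^3\quad\text{and}\quad
  a_j^2\ge j!\,(\delta\tau^3)^j,\qquad0\le j\le\tau .
\end{equation}
This is clear for $j=0$. Assume it for some $j<\tau$. Since
$a_{j+1}=r_{j+1}a_j$, it suffices to show that
$r_{j+1}^2\ge(j+1)\delta\tau^3$. If $r_{j+1}^2\ge\delta\tau^4$, this holds because
$j+1\le\tau$. Otherwise $C_0\tau r_{j+1}\le\tau^3$, by the choice of $\delta$.
The last term of \eqref{eq:recurrence} is also at most $\tau^3$, by
\eqref{eq:obs} and the induction hypothesis. Hence
\[
  r_{j+1}^2\ge r_j^2+2\tau^3\ge(j+1)\delta\tau^3 ,
\]
and \eqref{eq:growth} is proved.

We finally take $j=\tau$. With Lemma~\ref{lem:bernstein} and \eqref{eq:Phi},
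\[
  (\delta\tau^4/e)^\tau\le\tau!\,(\delta\tau^3)^\tau\le a_\tau^2
  \le e^{2M\tau}\lambda^{4\tau}.
\]
So $\delta\tau^4\le e^{2M+1}\lambda^4$. This contradicts $\tau\ge\tau_1\lambda$ as
soon as $\delta\tau_1^4>e^{2M+1}$. None of the conditions imposed on $\tau_1$
involves $\lambda$ or $u$, so \eqref{eq:claim} holds.
\end{proof}

As in \cite[Section~5.3]{LRR}, the method of \cite{LR95} turns
Theorem~\ref{thm:spectral} into the null-controllability, in any positive
time, of the equation $\partial_ty+By=\mathbf 1_\Obs f$.

\section{Resolvent estimate and application}\label{sec:resolvent}

In this section functions are complex valued.

\begin{lemma}\label{lem:preresolvent}
There exists $C>0$ such that
\[
  \|w\|\le Ce^{C|\sigma|^{1/2}}\big(\|(B-\sigma^2)w\|+\|w\|_\Obs\big),
  \qquad\sigma\in\R,\quad w\in D(B).
\]
\end{lemma}

\begin{proof}
Write $w=w'+w''$, where $w'$ is the orthogonal projection of $w$ onto
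$\Span\{\varphi_j;\ \mu_j\le\sigma^2+1\}$. Then $\|w''\|\le\|(B-\sigma^2)w\|$, and
Theorem~\ref{thm:spectral} gives
\[
  \|w'\|\lesssim e^{C|\sigma|^{1/2}}\|w'\|_\Obs
  \le e^{C|\sigma|^{1/2}}\big(\|w\|_\Obs+\|w''\|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Set $T_\sigma=B-\sigma^2-i\sigma\alpha$. For $(f_0,f_1)\in\mathscr H$, the
equation $(i\sigma\Id-\mathcal B)(y_0,y_1)=(f_0,f_1)$ in $D(\mathcal B)$ is
equivalent to
\begin{equation}\label{eq:system}
  y_0\in D(B),\qquad T_\sigma y_0=(i\sigma-\alpha)f_0-f_1,\qquad
  y_1=f_0-i\sigma y_0 .
\end{equation}
Let $w\in D(B)$ and $f=T_\sigma w$. The imaginary part of $(f,w)$ gives
\begin{equation}\label{eq:damping}
  |\sigma|\,\|\alpha^{1/2}w\|^2\le\|f\|\,\|w\| .
\end{equation}
If $f=0$ and $\sigma\ne0$, then $\alpha w=0$. So $w=0$ on $\Obs$ and
$(B-\sigma^2)w=0$, and Lemma~\ref{lem:preresolvent} gives $w=0$. Since $T_0=B$,
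the operator $T_\sigma:D(B)\to L^2(\Omega)$ is injective for every real
$\sigma$. It is a compact perturbation of the isomorphism $B$, hence an
isomorphism. By \eqref{eq:system}, $i\sigma\Id-\mathcal B$ is invertible.

Let now $|\sigma|\ge1$. By \eqref{eq:damping},
\[
  \|(B-\sigma^2)w\|+\|w\|_\Obs\lesssim\|f\|+|\sigma|\,\|\alpha^{1/2}w\|
  \le\|f\|+\big(|\sigma|\,\|f\|\,\|w\|\big)^{1/2}.
\]
Lemma~\ref{lem:preresolvent} and the Young inequality give
$\|w\|\lesssim e^{C|\sigma|^{1/2}}\|f\|$; powers of $|\sigma|$ are absorbed by
increasing $C$. Then, by \eqref{eq:elliptic},
\[
  \|w\|_{H^4(\Omega)}\lesssim\|f\|+\sigma^2\|w\|
  \lesssim e^{C|\sigma|^{1/2}}\|f\| .
\]
Taking $w=y_0$ in \eqref{eq:system}, we obtain
\[
  \|y_0\|_{H^2(\Omega)}+\|y_1\|
  \lesssim e^{C|\sigma|^{1/2}}\big(\|f_0\|+\|f_1\|\big).\qedhere
\]
\end{proof}

As in \cite[Section~6.3]{LRR}, the results of \cite{BD} then show that the
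energy of the damped plate is $O\big((\log(2+t))^{-4k}\big)$ for initial data
in $D(\mathcal B^k)$, $k\ge1$.

\appendix
\section{Proof of Lemma~\ref{lem:psi}}\label{app:psi}

Choose $\psi_0\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to
the distance to $\partial\Omega$ near $\partial\Omega$. Its critical points lie
in a compact subset of $\Omega$. Since Morse functions are dense, a small
perturbation with compact support in $\Omega$ preserves positivity and leaves
only finitely many critical points.

There is a diffeomorphism $\kappa$ of $\overline\Omega$, equal to the identity
near $\partial\Omega$, that sends these points into $\omega$. Indeed, if
$d\ge2$, the complement of a finite set in $\Omega$ is connected. We can then
move the points one at a time, by flows supported near arcs that avoid the
other points. If $d=1$, then $\Omega$ is an interval, and we compress into
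$\omega$ a compact subinterval that contains all the points.

The gradient of $\psi_0\circ\kappa^{-1}$ does not vanish on the compact set
$\overline\Omega\setminus\omega$. A large multiple of this function has the
required properties. \qed

\end{document}
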